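\documentclass[12pt]{amsart}
\usepackage[letterpaper,hmargin=1.15in,vmargin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sdec}{\operatorname{Sdec}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\gSL}{\operatorname{\mathbf{SL}}}
\newcommand{\gGL}{\operatorname{\mathbf{GL}}}
\newcommand{\gPGL}{\operatorname{\mathbf{PGL}}}
\newcommand{\gSO}{\operatorname{\mathbf{SO}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
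\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Invariants of products of $\gSL_2$ in all degrees]{Split products of quaternion algebras and invariants of all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gmu$ be the kernel of the product map $(\gmu_2)^n\to\gmu_2$. Baek computed the degree $3$ invariants of $(\gGL_2)^n/\gmu$ and $(\gSL_2)^n/\gmu$. We determine the cohomological invariants of these groups in every degree, for every $n\geq 2$ and over every field of characteristic different from $2$. They form a free module of rank $2^{n-1}$ over the mod $2$ cohomology of the base field, except that the semisimple group has one more generator, of degree $n+1$, when $n$ is even. We give explicit generators and the ring structure, and we obtain exponentially many independent semi-decomposable invariants modulo the decomposable ones.
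\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a field of characteristic different from $2$. For a field $K/F$ we put $h(K)=\bigoplus_d H^d(K,\Z/2\Z)$ and $\rho=(-1)\in h^1(K)$. Following Serre \cite{GMS}, an \emph{invariant} of degree $d$ of an algebraic $F$-group $G$ is a natural transformation $H^1(-,G)\to h^d$. These invariants form a graded $h(F)$-algebra $\Inv(G)=\bigoplus_d\Inv^d(G)$. One may also take coefficients in $\Q/\Z(d-1)$. An invariant is \emph{normalized} if it vanishes on the trivial torsor.

For $n\geq 2$ let $\gmu$ be the kernel of the product map $(\gmu_2)^n\to\gmu_2$, and put
\[G_n=(\gGL_2)^n/\gmu,\qquad H_n=(\gSL_2)^n/\gmu.\]
A $G_n$-torsor is a tuple $(Q_1,\ldots,Q_n)$ of quaternion algebras with split tensor product. The main theorem of \cite{Baek} describes the invariants of degree $3$ of these groups. Modulo decomposable invariants there is exactly one nonzero invariant, except that $G_2$ has none. It is semi-decomposable in the sense of \cite{MNZ} if and only if $n\leq 4$.

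This result has been extended to other groups, still in degree $3$. Merkurjev \cite{Mer} treated tuples of central simple algebras with linear relations, Baek \cite{BaekBCD} the types $B$, $C$, $D$, and Baek, Devyatov and Zainoulline \cite{BDZ} further groups of semi-decomposable invariants. In arbitrary degree, the cases $G_2$ and $H_2$ amount to Serre's computations for $\gPGL_2$ and $\gSO_4$ in \cite{GMS}. For the related finite Heisenberg groups, the classes coming from group cohomology are studied in \cite{BB}.

In this paper we remove the restriction on the degree. Put $\n=\{1,\ldots,n\}$. We use the following invariants.
\begin{itemize}
\item $x_i=[Q_i]$, of degree $2$, and $x_S=\prod_{i\in S}x_i$ for $S\subset\n$.
\item $\gamma_j$, of degree $3j$. The sum of the norm forms $\sum N_{Q_i}$ lies in $I^3(K)$, so it equals $\sum m_\varphi\varphi$ for some $3$-fold Pfister forms $\varphi$ and integers $m_\varphi$. Put $\sum_j\gamma_jz^j=\prod(1+e_3(\varphi)z)^{m_\varphi}$. By Garrel \cite[\S2]{Garrel}, this does not depend on the chosen expression. The invariant $\gamma_1$ is the one studied in \cite{Baek}.
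\item $\beta_T$, of degree $n$, for $T\subset\n$ of even cardinality. Choose a quaternion basis of each $Q_i$. Give $Q_i$ its canonical involution if $i\in T$, and otherwise one of the three orthogonal involutions that are diagonal in this basis. By Becher's theorem \cite{Becher}, the resulting orthogonal involution on the split algebra $\bigotimes Q_i$ is adjoint to an $n$-fold Pfister form $\pi$. Let $\beta_T$ be the sum of the $3^{n-|T|}$ classes $e_n(\pi)$. We shall see that it is independent of the bases.
\item $\eta$, an invariant of $H_n$ of degree $n+1$, for $n$ even. An $H_n$-torsor carries a symmetric bilinear form $c\pi$, where $\pi$ is the Pfister form defining $\beta_\n$. Put $\eta=e_{n+1}(\pi-c\pi)=(c)\beta_\n$.
\end{itemize}

Call $S=\{s_1<\cdots<s_a\}$ \emph{standard} if $s_r\geq 2r$ for all $r$. Put $J_n=(2^n-(-1)^n)/3$, so that $J_n+J_{n-1}=2^{n-1}$. Finally, consider the functions from the set of even subsets $T'\subset\n$ to the polynomial ring $\F_2[\rho]$. Let $R_n$ be the graded $\F_2[\rho]$-algebra generated by the functions
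\begin{equation}\label{real}
x_i(T')=|T'\cap\{i\}|\,\rho^2,\qquad \gamma_j(T')=\binom{|T'|/2}{j}\rho^{3j},\qquad \beta_T(T')=\delta_{T,T'}\,\rho^n.
\end{equation}

\begin{theorem*}
Let $n\geq2$ and let $F$ be any field of characteristic different from $2$.
\begin{enumerate}
\item The $h(F)$-module $\Inv(G_n)$ is free of rank $2^{n-1}$. A basis consists of the $J_n$ invariants
\[x_S\gamma_j\qquad(S\subset\n\text{ standard},\ \ 2|S|+3j<n)\]
and of $J_{n-1}$ of the invariants $\beta_T$, chosen independently of $F$.
\item There is an isomorphism of graded rings $h(F)\otimes_{\F_2[\rho]}R_n\simeq\Inv(G_n)$ matching the generators of the same name.
\item We have $\Inv(H_n)=\Inv(G_n)$ if $n$ is odd, and $\Inv(H_n)=\Inv(G_n)\oplus h(F)\eta$ if $n$ is even, the last summand being free of rank one.
\item For both groups and every $d$, the normalized invariants of degree $d$ with coefficients in $\Q/\Z(d-1)$ are the same as those with coefficients in $\Z/2\Z$.
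\end{enumerate}
\end{theorem*}

For $d=3$ this gives back the indecomposable invariants of \cite{Baek}. The difference between $G_2$ and $H_2$ found there is the first instance of (3). As an application we show, for $F$ algebraically closed, that the semi-decomposable invariants of degree $n$ modulo the decomposable ones form a space of dimension asymptotic to $2^n/6$. We also show that the two notions agree in degree $d$ as soon as $n\geq 2d-1$, which for $d=3$ is the bound $n\geq5$ of \cite{Baek}. We do not treat characteristic $2$, and we do not decide whether $\gamma_j$ is semi-decomposable when $j\geq2$ and $3j<n<6j-1$.

The proof first shows that an invariant is determined by its values on tuples whose slots are monomials. Such tuples correspond to isotropic subspaces of a symplectic space over $\F_2$. A straightening law for these subspaces bounds the number of invariants from above, and a count of real torsors shows that the bound is attained.

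Section \ref{sec:symbols} fixes notation and Section \ref{sec:detect} proves the detection statement. Section \ref{sec:comb} contains the straightening law. Sections \ref{sec:GL} and \ref{sec:SL} deal with $G_n$ and $H_n$, and the Theorem is proved in Section \ref{sec:proof}. Semi-decomposable invariants are the subject of the final section.

\section{Invariants of vanishing sums of symbols}\label{sec:symbols}

We use the following facts from \cite[Part I, \S\S7, 9, 16]{GMS}.
\begin{itemize}
\item[(H1)] We have $h(K((s)))=h(K)\oplus(s)h(K)$. Restriction to an extension of odd degree is injective, so identities may be checked over the perfect closure.
\item[(H2)] A class in $h(K(s))$ without residues on $\mathbb A^1$ is constant. The corestrictions of the residues of any class at the closed points of $\P^1$ add up to zero.
\item[(H3)] Every invariant of $k$ square classes $t_1,\ldots,t_k$ is uniquely of the form $\sum_Ic_I\prod_{r\in I}(t_r)$, with $I\subset\{1,\ldots,k\}$ and $c_I\in h(F)$.
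\end{itemize}

Let $E=E_1\oplus\cdots\oplus E_n$, where $E_i$ is an $\F_2$-space with basis $X_i,Z_i$. Put $q_i(aX_i+bZ_i)=ab$ and $q=\sum q_i$, and let $\langle\,,\rangle$ be the polar form of $q$. The words \emph{isotropic} (meaning totally isotropic) and \emph{Lagrangian} refer to this alternating form. The \emph{weight} of a vector is the number of its nonzero components in the $E_i$. Vectors of weight one are called \emph{local}.

To $u=\sum(X_i\otimes a_i+Z_i\otimes b_i)\in E\otimes K^\times$ we attach the algebra $A_u=\bigotimes(a_i,b_i)$. Let $\cS_n(K)$ be the set of those $u$ for which $A_u$ is split. The map $\cS_n(K)\to H^1(K,G_n)$ is onto, so $\Inv(G_n)\subset\Inv(\cS_n)$. For $w\in E$ we have
\begin{equation}\label{move}
[A_{u+w\otimes c}]=[A_u]+(d_w(u))(c),\quad\text{where } d_w(u)=(-1)^{q(w)}\langle w,u\rangle\in K^\times/K^{\times2}.
\end{equation}

Write $\underline v=v\otimes(-1)$ for $v\in E$. An affine map $v\mapsto gv+v_0$ of $E$ acts on $E\otimes K^\times$ by $u\mapsto gu+\underline{v_0}$. Put
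\[t_w(v)=v+\langle v,w\rangle w,\qquad \tau_w(v)=t_w(v)+(1+q(w))w.\]
The involution $\tau_w$ preserves $q$. It also preserves $\cS_n$, since $\tau_w(u)=u+w\otimes(-d_w(u))$. Let $\Gamma$ be the group generated by the $\tau_w$. Its linear parts form the whole of $\Sp(E)$. For local $w$, the maps $\tau_w$ replace one pair $(a,b)$ by $(a,-ab)$, $(-ab,b)$ or $(b,a)$.

A \emph{frame} is an affine subspace $v+P\subset E$ on which $q$ vanishes. Its direction $P$ is isotropic. By (\ref{move}), the elements of $\underline v+P\otimes K^\times$ belong to $\cS_n(K)$; we call them the \emph{points} of the frame. The space $L_0=\langle Z_1,\ldots,Z_n\rangle$ is a frame. So, by Witt's theorem, every isotropic subspace is the direction of a frame. A Lagrangian $L$ is the direction of only one frame $v+L$, because $q=\langle v,-\rangle$ on $L$. Such frames are called \emph{maximal}, and $\Gamma$ permutes them transitively.

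\begin{lemma}\label{lem:move}
Let $\alpha\in\Inv(\cS_n)$ and $w\in E$. Suppose that, over all fields, $\alpha(u+w\otimes c)=\alpha(u)$ whenever $d_w(u)=1$. Then this equality holds whenever both $u$ and $u+w\otimes c$ lie in $\cS_n(K)$.
\end{lemma}

\begin{proof}
We may assume that $K$ is perfect and that $d=d_w(u)$ is not a square. Consider $\alpha(u+w\otimes(s^2-d))\in h(K(s))$. Over the completion at the point $s^2=d$ it equals $\alpha(u)$, by hypothesis. Over the completion at any other closed point of $\mathbb A^1$, the argument of $\alpha$ is defined over the residue field. Hence the class is constant by (H2). Comparing the completions at $\infty$ and at $s_0\in K$, we get $\alpha(u)=\alpha(u+w\otimes(s_0^2-d))$. By (\ref{move}), $c$ is a norm from $K(\sqrt d)$, so up to a square it is $1$ or of the form $s_0^2-d$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\phi$ be an invariant of $\cS_1$ defined over $K$. Let $c_1,c_2,c_3\in h(K)$ be the coefficients of $(t)$ in $\phi(t,1)$, $\phi(1,t)$, $\phi(t,-t)$. Then $c_1+c_2+c_3=0$.
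\end{lemma}

\begin{proof}
We may assume $K$ perfect. The class $\phi(s,1-s)$ has residues $c_1,c_2,c_3$ at $0,1,\infty$ and no other residues. Apply (H2).
\end{proof}

\begin{lemma}\label{lem:descent}
An invariant $\alpha$ of $\cS_n$ lies in $\Inv(G_n)$ if and only if it is fixed by $\tau_w$ for all local $w$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds. Fix $u'\in\cS_{n-1}(K)$ and apply Lemma \ref{lem:three} to $\alpha$ as a function of the last pair. The three coefficients are equal, hence zero. Thus Lemma \ref{lem:move} applies to $w=Z_n$, and in the same way to every $X_i$ and $Z_i$. So $\alpha$ does not change if we alter one slot without changing the quaternion algebra. By the common slot theorem \cite[Ch.~III]{Lam}, any two presentations of a quaternion algebra are connected by such steps.
\end{proof}

\section{Detection by frames}\label{sec:detect}

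For $n=4$, Baek \cite{Baek} used Sivatski's chain lemma for biquaternion algebras \cite{Siv}. The next lemma plays this role for all $n$. The idea of showing that a space of chains has odd degree comes from Rost's chain lemma \cite{HW}. The construction and formula (\ref{divdiff}) are modelled on Bott--Samelson varieties and divided differences \cite{Dem}.

\begin{lemma}\label{lem:chain}
Let $n\geq1$ and $N=2^n-1$. Let $K$ be infinite and $u\in\cS_n(K)$. Then there are an extension $K'/K$ of odd degree and elements $u_0,\ldots,u_N=u$ of $\cS_n(K')$ such that $u_0\in L_0\otimes K'^\times$ and each $u_k-u_{k-1}$ has the form $w_k\otimes c_k$.
\end{lemma}

\begin{proof}
Let $V=(F^2)^{\otimes n}$ and $\P=\P(V)$. Embed $E$ in $\gPGL(V)$ by letting $X_i$ and $Z_i$ act on the $i$-th factor by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Lifts $g_w,g_{w'}\in\gGL(V)$ of $w,w'\in E$ commute up to the sign $(-1)^{\langle w,w'\rangle}$. The twist ${}_u\P$ of $\P$ by $u\in H^1(K,E)=E\otimes K^\times$ is the Severi--Brauer variety of $A_u$. For $w\neq0$ let $\T_w\subset\gPGL(V)$ be the one-dimensional torus defined by the units of $F[g_w]$. It is normalized by $E$ and meets $E$ in $\langle w\rangle$.

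Let $Y_0\simeq E/L_0$ be the set of coordinate points of $\P$. Given nonzero $w_1,\ldots,w_N\in E$, define
\[Y_k=(\T_{w_k}E)\times^EY_{k-1}=(\T_{w_k}\times Y_{k-1})/\langle w_k\rangle.\]
This is an affine variety of pure dimension $k$, and the action on $\P$ gives an $E$-equivariant morphism $f_k\colon Y_k\to\P$. We claim that the $w_k$ can be chosen so that $f_N$ has odd degree.

Assume the claim. As ${}_u\P$ is a projective space and $K$ is infinite, ${}_uY_N$ has a point over some extension $K'$ of odd degree. A point of ${}_{u_k}Y_k$ consists of a reduction $u_{k-1}$ to $E$ of the $\T_{w_k}E$-torsor induced by $u_k$, together with a point of ${}_{u_{k-1}}Y_{k-1}$. The classes $u_k$ and $u_{k-1}$ have the same image in $H^1(K',\gPGL(V))$ and in $H^1(K',E/\langle w_k\rangle)$. Hence $u_{k-1}\in\cS_n(K')$ and $u_k-u_{k-1}\in w_k\otimes K'^\times$. Finally, a point of ${}_{u_0}Y_0$ reduces $u_0$ to $L_0$. This proves the lemma.

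To prove the claim we may assume $F$ algebraically closed. Let $D_k$ be the image cycle of $f_k$: the sum of the closures of the images of the components of $Y_k$, each counted with its generic degree, and with $0$ if the dimension drops. It is an $E$-invariant cycle of codimension $N-k$.

Let $\Ch_L$ denote the $L$-equivariant Chow ring modulo $2$ \cite{EG}. For a Lagrangian $L$, the ring $\Ch_L(\mathrm{pt})$ is the symmetric algebra $S(L^*)$. The group $L$ has $2^n$ fixed points in $\P$, which $E$ permutes transitively. Restricting $[D_k]\in\Ch_L(\P)$ to any of them, we obtain the same element $m_{k,L}\in S^{N-k}(L^*)$.

Fix an $\F_2$-basis $\theta_1,\ldots,\theta_n$ of $\F=\F_{2^n}$. Let $\Omega\subset E\otimes\F$ be the set of vectors $\xi=\sum e_i\otimes\theta_i$, where $e_1,\ldots,e_n$ is a basis of some Lagrangian $L$. This set is stable under $\F^\times$, and $\Sp(E)$ is transitive on it. Define $m_k\colon\Omega\to\F$ by $m_k(\xi)=m_{k,L}(\xi)$. We show that, for $w=w_k$,
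\begin{equation}\label{divdiff}
\langle w,\xi\rangle\,m_k(\xi)=m_{k-1}(\xi)+m_{k-1}(t_w\xi).
\end{equation}
If $w\in L$, both sides vanish. So assume that the character $\chi=\langle w,-\rangle$ of $L$ is nonzero.

Let $V_\pm$ be the eigenspaces of $g_w$, and let $\P^\circ=\P\setminus(\P(V_+)\cup\P(V_-))$. The projection $p\colon\P^\circ\to B=\P(V_+)\times\P(V_-)$ is a $\T_w$-torsor. The quotient $\P^\circ/\langle w\rangle$ is open in the $E$-equivariant $\P^1$-bundle
\[\bar p\colon\bar\P=\P\big(\mathcal O(-2,0)\oplus\mathcal O(0,-2)\big)\to B,\]
on which $w$ acts trivially. Let $\kappa\colon\P^\circ\to\bar\P$ be the resulting \'etale map. Put $Y'=f_{k-1}^{-1}(\P^\circ)$, and let $D'$ be the image cycle of $Y'/\langle w\rangle$ in $\bar\P$. Since $f_k^{-1}(\P^\circ)=\P^\circ\times_B(Y'/\langle w\rangle)$, we have
\[D_{k-1}|_{\P^\circ}=\kappa^*D',\qquad D_k|_{\P^\circ}=p^*\bar p_*D'.\]

Let $y$ be a fixed point of $L$. It lies in $\P^\circ$, because anticommuting automorphisms have no common eigenvector. Let $r\in\T_w$ have order $4$. Conjugation by $r$ induces $t_w$ on $E$, so $ry$ is fixed by $t_wL$. The group $L$ acts on the fiber $C$ of $\bar p$ over $p(y)$ through $\chi$, by inversion of the coordinate. Thus $C\simeq\P(1\oplus\chi)$, with fixed points $\kappa(y)$ and $\kappa(ry)$. The classes of these two points in $\Ch^1_L(C)$ differ by $\chi$. Therefore
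\[\chi\cdot m_{k,L}=\chi\int_C[D']|_C=[D']|_{\kappa(y)}+[D']|_{\kappa(ry)}.\]
The first term on the right is $m_{k-1,L}$. The second is $m_{k-1,t_wL}\circ t_w$, since $\ell\in L$ and $t_w\ell$ act on $\bar\P$ in the same way. This proves (\ref{divdiff}).

We have $m_{0,L}=0$ for $L\neq L_0$, while $m_{0,L_0}$ is the product of the nonzero characters of $L_0$. This product does not vanish on $\Omega\cap(L_0\otimes\F)$, so $m_0$ is not constant. Suppose that $m_{k-1}$ is not constant. Transvections generate $\Sp(E)$, so by (\ref{divdiff}) we can choose $w_k$ with $m_k\neq0$. If $k<N$, then $m_k$ is homogeneous of degree strictly between $0$ and $N=|\F^\times|$, so it is again not constant. In the end $m_N\neq0$. But $m_N$ is the degree of $f_N$ modulo $2$.
\end{proof}

\begin{proposition}\label{prop:detect}
An invariant $\alpha\in\Inv(\cS_n)$ that vanishes on the points of all maximal frames, over all fields $K/F$, is zero.
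\end{proposition}

\begin{proof}
We use induction on $n\geq0$, for all base fields at once. The case $n=0$ is trivial. For $b\in K^\times$, the invariant $u'\mapsto\alpha(u'+Z_n\otimes b)$ of $\cS_{n-1}$ over $K$ is zero by induction. Thus $\alpha(u)=0$ if $d_{Z_n}(u)=1$, and the same is true of $\alpha\circ g$ for $g\in\Gamma$.

The condition $d_w(u)=1$ means that $u+w\otimes c\in\cS_n$ for every $c$ in every extension, so it is $\Gamma$-equivariant. Hence $\alpha(u)=0$ whenever $d_w(u)=1$ for some $w\neq0$, and Lemma \ref{lem:move} applies to every $w$. Now let $u\in\cS_n(K)$ be arbitrary. By (H1) we may assume $K$ infinite. Lemma \ref{lem:chain} gives $\alpha(u)_{K'}=\alpha(u_0)=0$, so $\alpha(u)=0$.
\end{proof}

Let $U^k$ be the $\F_2$-space generated by symbols $[P]$, for the isotropic subspaces $P\subset E$ of dimension $k$, subject to
\begin{equation}\label{pencil}
[M+\langle y\rangle]+[M+\langle z\rangle]+[M+\langle y+z\rangle]=0.
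\end{equation}
Here $M$ is isotropic of dimension $k-1$, and $y,z\in M^\perp$ are independent modulo $M$. Let $\bar U^k$ be the space of coinvariants of $U^k$ under $\prod_i\Sp(E_i)$.

Let $\alpha\in\Inv(\cS_n)$, let $v+P$ be a frame, and let $e_1,\ldots,e_k$ be a basis of $P$. Expand $\alpha(\underline v+\sum e_r\otimes t_r)$ as in (H3), and let $c_\alpha(v+P)$ be the coefficient of $(t_1)\cdots(t_k)$. Since $(t)^2=\rho(t)$, it depends neither on the basis nor on the base point $v$. The other coefficients are the values of $c_\alpha$ on smaller frames. Let $\Fil_k$ consist of the $\alpha$ such that $c_\alpha$ vanishes on all frames of dimension $>k$. This filtration is $\Gamma$-stable, and every invariant of degree $k$ lies in $\Fil_k$. Moreover $\Fil_n=\Inv(\cS_n)$, and $\Fil_{-1}=0$ by Proposition \ref{prop:detect}.

\begin{proposition}\label{prop:lead}
The rule $\lambda_k(\alpha)[P]=c_\alpha(v+P)$ defines an $h(F)$-linear map
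\[\lambda_k\colon\Fil_k\cap\Inv(G_n)\to\Hom(\bar U^k,h(F))\]
with kernel $\Fil_{k-1}\cap\Inv(G_n)$.
\end{proposition}

\begin{proof}
Let $\alpha\in\Fil_k$. The union of two distinct frames $v+P$ and $v'+P$ of dimension $k$ is a frame of dimension $k+1$, on which $\alpha$ has no top term. Giving the variable of $v+v'$ the values $1$ and $-1$, we see that $c_\alpha(v+P)=c_\alpha(v'+P)$.

Next we check (\ref{pencil}). If $\langle y,z\rangle=0$, expand $\alpha$ on a frame with direction $M+\langle y\rangle+\langle z\rangle$. There is again no top term, and the relation follows on equating the variables of $y$ and $z$. If $\langle y,z\rangle=1$, we may use $\Gamma$ to assume that $M=\langle Z_1,\ldots,Z_{k-1}\rangle$, $y=X_n$ and $z=Z_n$. Then apply Lemma \ref{lem:three} over $F(t_1,\ldots,t_{k-1})$ to $\alpha(\sum_{r<k}Z_r\otimes t_r+{-})$, as a function of the last pair.

Invariants of $G_n$ are fixed by the local $\tau_w$, so the resulting map factors through $\bar U^k$. The description of the kernel is clear.
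\end{proof}

\section{Relations among isotropic subspaces}\label{sec:comb}

In this section we bound $\dim\bar U^k$. The space $U^n$ is the universal embedding of the binary symplectic dual polar space, whose dimension was found by Li \cite{Li} and by Blokhuis and Brouwer \cite{BlBr}. Lagrangians of $E$ are the self-dual additive codes of \cite{CRSS}, where the short ones are classified. We prove what we need directly.

For pairwise orthogonal $y_1,\ldots,y_k$, write $y_1\cdots y_k\in U^k$ for the class of their span, or for $0$ if they are dependent. By (\ref{pencil}), this expression is additive in each factor, as long as that factor stays orthogonal to the others. A subspace used as a factor stands for a basis of it. Relations in $M^\perp/M$, for $M$ isotropic, give relations in $E$. Classes supported on disjoint sets of indices can be multiplied. As a special case of (\ref{pencil}),
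\begin{equation}\label{transv}
[t_wP]=[P]+[(P\cap w^\perp)+\langle w\rangle]\qquad\text{if }P\not\subset w^\perp.
\end{equation}

For nonempty $A\subset\n$ put $E_A=\bigoplus_{i\in A}E_i$, $X_A=\sum_{i\in A}X_i$ and $Z_A=\sum_{i\in A}Z_i$. Juxtaposition of sets or indices denotes disjoint union. Let $M_A$ be spanned by the $Z_{il}$ with $i,l\in A$, and let $[A]$ be the class of the Lagrangian $M_A+\langle X_A\rangle$ of $E_A$.

Let $y_1,y_2,z_1,z_2$ be a symplectic basis of a $4$-dimensional space, with $\langle y_i,z_i\rangle=1$, and let $s$ be its sum. Then
\begin{align*}
(y_1+z_2)(y_2+z_1)&=(y_1+z_2)s=(y_1+z_1)s+(z_1+z_2)s\\
&=(y_1+z_1)(y_2+z_2)+(z_1+z_2)(y_1+y_2)\\
&=y_1y_2+z_1z_2+y_1z_2+y_2z_1+(y_1+y_2)(z_1+z_2).
\end{align*}
Take disjoint sets $A,B,C,D$ with elements $a,b,c,d$, and put
\[M=M_A+M_B+M_C+M_D+\langle X_{ABCD}\rangle+\langle Z_{abcd}\rangle.\]
Apply the identity in $M^\perp/M$ to $y_1=X_{AB}$, $y_2=X_{AC}$, $z_1=Z_{ac}$, $z_2=Z_{ab}$. It gives
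\begin{equation}\label{six}
[ABCD]+[AB][CD]+[AC][BD]+[AD][BC]=[L']+[gL']
\end{equation}
in $U^*$, where $L'$ is spanned by $M,y_1,y_2$ and $g=t_{Z_a}t_{Z_b}t_{Z_c}t_{Z_d}$.

\begin{lemma}\label{lem:span}
The space $\bar U^k$ is spanned by the products $[A_1]\cdots[A_r]$, where the $A_i$ are disjoint sets of size $2$ or $3$, of total size $k$.
\end{lemma}

\begin{proof}
Call a Lagrangian of $E_A$ \emph{split} if it is a direct sum along a proper partition of $A$. This is the case if it contains a local vector. Let $U'\subset U^*$ be spanned by the products of Lagrangians of spaces $E_{A_i}$, with the $A_i$ disjoint and of size at most $3$. We show that $U'=U^*$.

\emph{Step 1. Every Lagrangian $L$ of $E_{1234}$ is a sum of split ones in $U^4$.}
We work modulo split Lagrangians. By (\ref{transv}), the group $\prod\Sp(E_i)$ then acts trivially, so $[1234]\equiv0$ by (\ref{six}). Let $L$ be nonsplit. The space $L\cap E_{123}$ has dimension at least $2$. If all its nonzero vectors had weight $3$, two of them would not be orthogonal. So it contains a vector of weight $2$, and we may assume that $Z_{12}\in L$. Since $\dim(L\cap E_{12})=\dim(L\cap E_{34})$, we may also assume that $Z_{34}\in L$.

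Let $M$ be spanned by these two vectors. Then $M^\perp/M$ is a sum of two planes, and $L/M$ is the graph of an isomorphism between them. The $t_w$ with $w\in E_{12}\cap M^\perp$ generate a group that is transitive on such graphs. For these $w$ the last term of (\ref{transv}) is split. Hence $[L]\equiv[1234]\equiv0$.

\emph{Step 2. Let $L$ be a Lagrangian of $E_A$. Suppose that $A$ is partitioned into at most four parts, each of which is a singleton or a pair supporting a nonzero vector of $L$. Then $[L]\in U'$.}
We may assume $|A|\geq4$ and, after refining, that there are exactly four parts. Let $M$ be spanned by one such vector for each pair. Then $M^\perp/M$ is a sum of four planes. By Step 1, $[L]$ is a sum of Lagrangians that contain $M$ and split along unions of parts. Their factors satisfy the same hypothesis, and we conclude by induction on $|A|$.

\emph{Step 3. The space $U'$ is stable under $t_w$ for $w$ of weight at most $2$.}
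This is clear in weight $1$. Let $w=w_i+w_l$ with $w_i\in E_i$, $w_l\in E_l$, and consider one of the products spanning $U'$. There is nothing to prove if $i$ and $l$ occur in the same factor, or if neither occurs. If they occur in different factors $L_1,L_2$, then Step 2 applies to $t_w(L_1\oplus L_2)$. The parts are $\{i\}$, $\{l\}$ and the remaining indices of each factor; note that a Lagrangian on three indices has a nonzero vector supported on any two of them.

Suppose finally that $l$ occurs in a factor $L_1\not\subset w^\perp$ and that $i$ does not occur. Put $P=L_1\cap w^\perp$. By (\ref{transv}), $[t_wL_1]=[L_1]+w_lP+w_iP$. Here $P+\langle w_l\rangle=\langle w_l\rangle\oplus L_2$, with $L_2$ a Lagrangian on at most two indices. Expand $[P]$ in a basis consisting of $w_l$ and a basis of $L_2$. Each term is either $[L_2]$, or $w_l$ times at most one vector of $L_2$, and this vector may be expanded into local ones. So all terms lie in $U'$.

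The $t_w$ of Step 3 generate $\Sp(E)$. Indeed, they can lower the weight of any vector of weight at least $2$, so every transvection is conjugate under them to a local one. As $Z_1\cdots Z_k\in U'$, Witt's theorem gives $U'=U^*$.

Now pass to $\bar U^*$. \emph{A subspace containing a local vector $y\in E_i$ has class zero}: it is $\langle y\rangle\oplus P$ with $P$ supported away from $i$, and the three choices of $y$ give equal classes with sum zero. A Lagrangian on two indices without local vectors is the graph of an isomorphism, so its class is $[12]$. On three indices, it has vectors with supports $\{1,2\}$ and $\{2,3\}$, and their middle components agree. So we may assume that it contains $M_{123}$. It is then spanned by $M_{123}$ and one of $X_{123}$, $X_{123}+Z_1$, and its class is $[123]$.
\end{proof}

\begin{lemma}\label{lem:rel}
The following relations hold in $\bar U^*$. They may be multiplied by classes supported on the indices not mentioned.
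\begin{itemize}
\item[(a)] $[ABCD]=[AB][CD]+[AC][BD]+[AD][BC]$ for nonempty $A,B,C,D$.
\item[(b)] $[ABC]=[A][BC]+[B][AC]+[C][AB]$ if $|A|,|B|,|C|\geq2$.
\item[(c)] $[Ai]=[Al]$ if $|A|\geq2$.
\item[(d)] $[il]+[lm]+[im]=0$.
\item[(e)] $[il][mp]+[im][lp]+[ip][lm]=0$, given a fifth index $o$.
\end{itemize}
\end{lemma}

\begin{proof}
Relation (a) is (\ref{six}). For (b), put $O=ABC$ and $\phi(S)=[O]+[S][O\setminus S]$. By (a), $\phi(S\triangle S')=\phi(S)+\phi(S')$ whenever $S$ and $S'$ cut $O$ into four nonempty parts. Let $S$ consist of one element from each of $A,B,C$. This rule applies to $(S,A)$, $(S\triangle A,B)$ and $(S,AB)$. Hence $\phi(A)+\phi(B)=\phi(AB)$, which is (b).

For the rest we discard terms containing a local vector. If $a\in A$, then $[Ai]=M_AZ_{ai}X_{Ail}$. So
\[[Ai]+[Al]=M_AZ_{il}X_A+M_AZ_{il}X_{il}.\]
Both terms vanish: expand $Z_{il}$ in the first, and a basis vector of $M_A$ in the second. This is (c). For (d), write $[il]=X_{il}Z_{ilm}$, and similarly for the other two terms.

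For (e), let $O=\{i,l,m,p,o\}$. For $r\in O$ we have $[O\setminus r]=M_{O\setminus r}X_O$. The five hyperplanes $M_{O\setminus r}$ of $M_O$ are defined by linear forms with sum zero, so the five classes add up to zero. They are equal by (c). Thus $[ilmp]=0$, and (e) follows from (a).
\end{proof}

An \emph{$a$-matching} is a set of $a$ disjoint pairs in $\{1,\ldots,m\}$. Draw the pairs as arcs and the unmatched points as vertical rays. The matching is \emph{standard} if there are no crossings. Taking the right ends of the arcs is a bijection from standard matchings to standard sets, and there are $\binom ma-\binom m{a-1}$ of them if $2a\leq m$. Relations (d) and (e) replace a matching with a crossing by two matchings with fewer crossings. So \emph{a family of vectors indexed by the $a$-matchings and satisfying {\rm(d)} and {\rm(e)} is spanned by its standard members}. This is the classical straightening rule for two-row tableaux.

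Let $d(n,k)$ be the number of pairs $(S,j)$ with $S\subset\n$ standard and $2|S|+3j=k$.

\begin{proposition}\label{prop:bound}
We have $\dim\bar U^k\leq d(n,k)$ for $k<n$. Moreover $\sum_{k<n}d(n,k)=J_n$ and $\dim\bar U^n\leq J_{n-1}$.
\end{proposition}

\begin{proof}
Let $k<n$, and consider a product of $a$ pairs and $j$ triples with $2a+3j=k$. Some index is unused, and by (c) it can be exchanged with any element of a triple. So the product depends only on $j$ and on the $a$-matching. As a function of the matching it satisfies (d) and (e). This gives the first bound.

The number $s_n=\sum_{k<n}d(n,k)$ is the coefficient of $z^{n-1}$ in $(1+z^2)^n(1+z)/(1-z^3)$. Hence $s_n+s_{n-1}$ is the coefficient of $z^{n-1}$ in $(1+z^2)^{n-1}(1+z)/(1-z)$, which is $2^{n-1}$. Since $s_1=1$, we get $s_n=J_n$.

The space $\bar U^n$ is spanned by the products attached to the partitions of $\n$ into blocks of size at least $2$. We consider partitions with $r$ blocks modulo those with fewer blocks. Let $C$ be the block containing $n$. If another block has size at least $4$, write it as $AB$ with $|A|,|B|\geq2$ and use (b) to enlarge $C$. So it suffices to take partitions whose other blocks are $a$ pairs and $j=r-1-a$ triples. Then $2a+3j\leq n-2$. We also work modulo such partitions with larger $a$.

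For $|A|=2$ and $n\in B$, relation (a) gives
\[[Ai][Bl]+[Al][Bi]\equiv[il][AB]\equiv0.\]
So an element of the nonempty set $C\setminus n$ can be exchanged with any element of a triple. The class therefore depends only on the $a$-matching in $\{1,\ldots,n-1\}$. It satisfies (d), by (a) applied to $\{i\},\{l\},\{m\}$ and a set containing $n$. It satisfies (e), by (a) applied to four singletons. Summing over $r$ and $a$, we get $\dim\bar U^n\leq\sum_{k\leq n-2}d(n-1,k)=J_{n-1}$.
\end{proof}

\section{Invariants of $(\gGL_2)^n/\gmu$}\label{sec:GL}

In this section we evaluate the invariants of the introduction on frames.

\begin{proposition}\label{prop:low}
For $k<n$, the elements $\lambda_k(x_S\gamma_j)$, with $S$ standard and $2|S|+3j=k$, form a basis of $\Hom(\bar U^k,\F_2)$.
\end{proposition}

\begin{proof}
Their values lie in $h^0(F)=\F_2$, so we may assume $F$ algebraically closed. Consider the generic point of the frame of a product of pairs and triples. A pair carries two algebras $(a,b),(a,b)$, whose norm forms add up to $0$. A triple carries $(a,b),(a,c),(a,bc)$, whose norm forms add up to $\pf{a,b,c}$. Different blocks use different variables. Thus $\gamma_j$ is the $j$-th elementary symmetric function of the symbols $(a)(b)(c)$.

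For reasons of parity, a product of classes $x_i$ cannot supply all three variables of a triple. Hence, for any $S$ with $2|S|+3j=k\leq n$:
\begin{equation}\label{pairing}
\parbox{0.82\textwidth}{the value of $\lambda_k(x_S\gamma_j)$ is $1$ if there are exactly $j$ triples and $S$ consists of one element from each pair, and is $0$ otherwise.}
\end{equation}
Among the sets $S$ with value $1$ on a given standard matching, the set of right ends has strictly the largest sum. So the matrix of values is unitriangular, and the given elements are independent. They form a basis by Proposition \ref{prop:bound}.
\end{proof}

Number the basis of $E$ from $1$ to $2n$, and write $v_r$ and $u_r$ for the coordinates of $v\in E$ and $u\in\cS_n(K)$. The algebra $A_u$ has standard generators $y_r$ with $y_r^2=u_r$. Let $\sigma_v$ be the involution with $\sigma_v(y_r)=(-1)^{v_r}y_r$. It is canonical on the $i$-th factor if and only if $q_i(v)=1$. If $q(v)=0$, it is therefore orthogonal, and by \cite{Becher} it is adjoint to a unique $n$-fold Pfister form $\pi$. Put $\varepsilon_v(u)=e_n(\pi)$. By definition, $\beta_T$ is the sum of the $\varepsilon_v$ over those $v$ with $\{i: q_i(v)=1\}=T$.

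\begin{lemma}\label{lem:eps}
We have $\varepsilon_{gv}(gu)=\varepsilon_v(u)$ for $g\in\Gamma$. The invariant $\varepsilon_v$ vanishes on the maximal frames not containing $v$. On a maximal frame $v+L$ we have
\[\varepsilon_v\Big(\underline v+\sum e_r\otimes t_r\Big)=(-t_1)\cdots(-t_n)\]
for a suitable basis $e_1,\ldots,e_n$ of $L$, independent of $F$.
\end{lemma}

\begin{proof}
Let $g=\tau_w$. Let $m$ be the monomial in the generators that anticommutes with exactly those $y_r$ for which $w_r=1$. Then $m^2=d_w(u)$ and $\sigma_v(m)=(-1)^{q(w)+\langle v,w\rangle}m$. The elements $y_rm^{w_r}$ satisfy the same commutation rules as the $y_r$, and their squares are the coordinates of $\tau_wu$. The involution $\sigma_v$ acts on them by the signs given by $\tau_wv$. This proves the first assertion.

It remains to treat the frame $L_0$. Consider a factor $(1,t)$, with generators $\bi,\bj$. If the involution sends $\bi$ to $-\bi$, it is hyperbolic. If it fixes $\bi$ and sends $\bj$ to $\pm\bj$, it is adjoint to $\langle1,\pm t\rangle$. The lemma follows.
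\end{proof}

Call an invariant that is defined over all base fields \emph{uniform} if, on each maximal frame, it is given by a polynomial over $\F_2$ in $\rho,(t_1),\ldots,(t_n)$ that does not depend on $F$. The $G_n$-torsors over $\R$ correspond to the even subsets $T'=\{i: [Q_i]\neq0\}$ of $\n$, and $h(\R)=\F_2[\rho]$.

\begin{proposition}\label{prop:uniform}
The $x_i$, $\gamma_j$ and $\beta_T$ are uniform invariants of $G_n$. Their values on the real torsors are given by {\rm(\ref{real})}.
\end{proposition}

\begin{proof}
This is clear for $x_i$. A local $\tau_w$ preserves every $q_i$, so it fixes $\beta_T$ by Lemma \ref{lem:eps}. Hence $\beta_T\in\Inv(G_n)$ by Lemma \ref{lem:descent}, and $\beta_T$ is uniform by Lemma \ref{lem:eps}. Over $\R$ we have $\varepsilon_v(\underline{v'})\neq0$ if and only if $\sigma_v$ is a positive involution. This means that $\sigma_v(y_r)y_r>0$ for all $r$, that is, $v=v'$. The values of $\beta_T$ follow. For the real torsor $T'$ we have $\sum N_{Q_i}=\frac{|T'|}2\pf{-1,-1,-1}$, which gives the values of $\gamma_j$.

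On a maximal frame, all slots are monomials in the $t_r$ up to sign. So $\sum N_{Q_i}=\sum_Im_I\prod_{r\in I}\pf{t_r}$ in the Witt ring, with integers $m_I$ independent of $F$. This class lies in $I^3$ over $\R((t_1))\cdots((t_n))$, so $2^{3-|I|}$ divides $m_I$ for $|I|<3$. Using $2=\pf{-1}$ and $\pf{a,b}=\pf a+\pf b-\pf{ab}$, we rewrite it, independently of $F$, as an integral combination of $3$-fold Pfister forms whose slots are monomials up to sign. Thus $\gamma_j$ is uniform.
\end{proof}

\begin{proposition}\label{prop:top}
The $\lambda_n(\beta_T)$ span $\Hom(\bar U^n,\F_2)$, and this space has dimension $J_{n-1}$.
\end{proposition}

\begin{proof}
By uniformity we may take $F=\R$. By (\ref{real}), the $2^{n-1}$ invariants $\beta_T\in\Inv^n(G_n)$ are independent over $\F_2$. Each $h^{n-k}(\R)$ has dimension one. So, by Propositions \ref{prop:lead} and \ref{prop:bound}, the kernel of $\lambda_n$ on $\Inv^n(G_n)$ has dimension at most $\sum_{k<n}\dim\bar U^k\leq J_n$. The $\lambda_n(\beta_T)$ therefore span a space of dimension at least $2^{n-1}-J_n=J_{n-1}\geq\dim\bar U^n$.
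\end{proof}

\section{Invariants of $(\gSL_2)^n/\gmu$}\label{sec:SL}

In this section we compare $H_n$ with $G_n$, for both kinds of coefficients at once. Put $\tilde h(K)=\bigoplus_dH^d(K,\Q_2/\Z_2(d-1))$. By Voevodsky's theorem \cite{Voe}, $h(K)$ is the $2$-torsion subgroup of $\tilde h(K)$. The decomposition in (H1) holds for $\tilde h$. So does (H3) for $k=1$: the value of an invariant at the generic square class $t$ is unramified on $\mathbb G_m$, hence of the form $c_0+(t)c_1$. Substituting $t^2$ for $t$ shows that $2c_1=0$.

The group $H_n$ is the subgroup of $\gGL((F^2)^{\otimes n})$ preserving the product of the standard alternating forms and each of the $n$ subalgebras $M_2(F)$. So an $H_n$-torsor is a datum $\zeta=(V,b,Q_1,\ldots,Q_n)$. Here $\End(V)=\bigotimes Q_i$, and $b$ is a nondegenerate bilinear form on $V$ whose adjoint involution $\sigma$ is canonical on each $Q_i$. Let $c\zeta$ be obtained by replacing $b$ with $cb$. The map $H^1(K,H_n)\to H^1(K,G_n)$ is onto, and its fibers are the orbits of $K^\times/K^{\times2}$.

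\begin{proposition}\label{prop:SL}
Let $\alpha$ be an invariant of $H_n$ with values in $\tilde h$. If $n$ is odd, then $\alpha$ comes from $G_n$. If $n$ is even, there is a unique $\theta\in h(F)$ such that $\alpha-\theta\eta$ comes from $G_n$.
\end{proposition}

\begin{proof}
By (H3) we can write $\alpha(c\zeta)=\alpha(\zeta)+(c)\alpha'(\zeta)$, for a unique invariant $\alpha'$ with values in $h$. Computing $\alpha(cc'\zeta)$ in two ways gives $\alpha'(c\zeta)=\alpha'(\zeta)$, so $\alpha'\in\Inv(G_n)$. The invariant $\alpha$ comes from $G_n$ if and only if $\alpha'=0$. We establish two properties of $\alpha'$.

(i) \emph{$\alpha'$ vanishes if some $Q_i$ is split.} Indeed, every $c$ is then the reduced norm of an element of $Q_i$, and this element gives an isomorphism $c\zeta\simeq\zeta$.

(ii) \emph{$\lambda_n(\alpha')[L]=0$ if $L$ contains a vector $w$ of odd weight.} We may assume that $w=Z_A$ with $|A|$ odd. Let $v+L$ be the frame and let $w,e_2,\ldots,e_n$ be a basis of $L$. Put $K=F(t_2,\ldots,t_n,c)$ and $u=\underline v+\sum e_r\otimes t_r$. Lift $u$ to a datum $(V,b,Q_1,\ldots,Q_n)$, with generators $\bi_r,\bj_r$ of $Q_r$.

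Since $d_w(u)=1$, a scalar multiple $g$ of $\prod_{r\in A}\bi_r$ satisfies $g^2=1$. As $|A|$ is odd, $\sigma(g)=-g$. The eigenspaces $V_\pm$ of $g$ are interchanged by the $\bj_r$ with $r\in A$, and preserved by all other generators. Let $\delta_s$ act as $s$ on $V_+$ and as $1$ on $V_-$. Then $\sigma(\delta_s)\delta_s=s$, and $\sigma(\delta_s)\bj_r=\bj_r\delta_s$ for $r\in A$.

Over $K((s))$, replace $\bj_r$ by $\bj_r\delta_s$ for $r\in A$. This multiplies $\bj_r^2$ by $s$, and it preserves the commutation rules and the relation $\sigma(\bj_r)=-\bj_r$. We get an $H_n$-torsor $\zeta_s$ above $u+w\otimes s$, with the same form $b$. The equality
\[\delta_c^{-1}(\bj_r\delta_s)\delta_c=c^{-1}\bj_r\delta_{c^2s}\]
shows that $\zeta_{c^2s}\simeq c\zeta_s$. Write $\alpha(\zeta_s)=a_0+(s)a_1$ with $a_0,a_1\in\tilde h(K)$, and apply the automorphism $s\mapsto c^2s$. We find that $(c)\alpha'(\zeta_s)=2(c)a_1$ has no residue at $s=0$. The residue of $\alpha'(u+w\otimes s)$ is defined over $F(t_2,\ldots,t_n)$, over which $c$ is transcendental. So this residue is zero, and (ii) follows.

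Put $\theta=\lambda_n(\alpha')[\n]$. We claim that $\theta=0$ implies $\alpha'=0$. By (ii), $\lambda_n(\alpha')$ vanishes on every partition with a block of odd size. Let $A$ and $B$ be blocks of even size, with elements $a$ and $b$. By (\ref{pencil}), $[A][B]+[AB]$ is the class of a Lagrangian containing $X_A+Z_{ab}$, which has odd weight. So merging $A$ and $B$ does not change the value of $\lambda_n(\alpha')$. Hence $\lambda_n(\alpha')=0$ by Lemma \ref{lem:span}. For $k<n$, each product in that lemma omits some index $i$, so it has a frame on which $Q_i=(1,1)$. By (i) and descending induction, all $\lambda_k(\alpha')$ vanish. This proves the claim.

If $n$ is odd, then $\theta=0$ by (ii). If $n$ is even, then $\eta'=\beta_\n=\varepsilon_v$ with $v=X_\n+Z_\n$. Here $q(v+y)$ is the weight of $y$ modulo $2$, so $v+M_\n+\langle X_\n\rangle$ is a frame. By Lemma \ref{lem:eps}, $\lambda_n(\eta')[\n]=1$. Thus $\theta$ is the unique element with $(\alpha-\theta\eta)'=0$.
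\end{proof}

\section{Proof of theorem}\label{sec:proof}

(1) By Proposition \ref{prop:top} we can choose $J_{n-1}$ sets $T$ for which the $\lambda_n(\beta_T)$ form a basis of $\Hom(\bar U^n,\F_2)$. By uniformity the choice does not depend on $F$. With Proposition \ref{prop:low}, this shows that for each $k\leq n$ the listed invariants of degree $k$ are mapped by $\lambda_k$ to an $h(F)$-basis of $\Hom(\bar U^k,h(F))$. By Proposition \ref{prop:lead}, they form a basis of $\Inv(G_n)$.

(2) Let first $F=\R$. If an invariant vanishes on the real torsors, its expansion (H3) on any frame is a multilinear polynomial over $\F_2[\rho]$ that vanishes when the variables take values in $\{0,\rho\}$. So this expansion is zero, and the invariant is zero by Proposition \ref{prop:detect}. By (1) and Proposition \ref{prop:uniform}, evaluation therefore identifies $\Inv(G_n)$ with $R_n$.

Now take a polynomial over $\F_2$ in $\rho,x_i,\gamma_j,\beta_T$ that vanishes in $R_n$. It defines a uniform invariant whose expansions on maximal frames vanish over $\R$, hence over every $F$. By Proposition \ref{prop:detect} it vanishes in $\Inv(G_n)$. We obtain a ring homomorphism $h(F)\otimes_{\F_2[\rho]}R_n\to\Inv(G_n)$, which sends a basis to a basis by (1).

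(3) This is Proposition \ref{prop:SL} for invariants with values in $h$.

(4) Every torsor splits over a tower of at most $n$ quadratic extensions. So a normalized invariant $\alpha$ with coefficients in $\Q/\Z(d-1)$ is killed by $2^n$, and it takes values in $\tilde h$. We must show that $2\alpha=0$. By Proposition \ref{prop:SL} it suffices to treat $G_n$. By (H3), applied to one variable at a time, $2\alpha$ is constant on the points of each frame $v+P$. Its value there is $2\alpha(\underline v)=2\alpha(0)=0$, because $\{0,v\}$ is a frame. If $\alpha$ had order $2^r$ with $r\geq2$, then $2^{r-1}\alpha$ would be a nonzero invariant with values in $h$ that vanishes on all frames. This contradicts Proposition \ref{prop:detect}. \qed

\section{Semi-decomposable invariants of higher degree}

In this section $F$ is algebraically closed. Call an invariant of $G_n$ or $H_n$ \emph{decomposable} if it lies in the ideal generated by the $x_i$. Call it \emph{semi-decomposable} if each of its values lies in the ideal of $h(K)$ generated by the $[Q_i]$. In degree $d$ these form subgroups $\Dec^d\subset\Sdec^d$. For $d=3$ they are the groups of \cite{MNZ} and \cite{Baek}.

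\begin{proposition}
The following hold for both $G_n$ and $H_n$.
\begin{enumerate}
\item Every invariant of degree $d\geq n$ is semi-decomposable, and
\[\dim\Sdec^n/\Dec^n=J_{n-1}-\#\{(S,j): S\neq\emptyset\text{ standard},\ 2|S|+3j=n\}.\]
This number is $0,1,1,1,6,7,22$ for $n=2,\ldots,8$, and it is asymptotic to $2^n/6$.
\item For $0<d<n$, the group $\Inv^d/\Dec^d$ is $\Z/2\Z$, generated by $\gamma_{d/3}$, if $3\mid d$, and it is zero otherwise.
\item If $n\geq2d-1$, then $\Sdec^d=\Dec^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $i\in T$, every Pfister form in the definition of $\beta_T$ becomes hyperbolic over the function field of $N_{Q_i}$. So it is hyperbolic or the product of $N_{Q_i}$ and a Pfister form \cite[Ch.~X]{Lam}. Thus $\beta_T$ is semi-decomposable for $T\neq\emptyset$, and so is $\eta$. By part (2) of the Theorem, $\sum_T\beta_T=\rho^n=0$, which takes care of $\beta_\emptyset$. These invariants span all those of degree at least $n$.

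Since $x_i^2=0$, the space $\Dec^n$ is spanned by the $x_S\gamma_j$ of degree $n$ with $S\neq\emptyset$. The map $\lambda_n$ is injective on $\Inv^n$. By Lemma \ref{lem:span}, $\dim\Dec^n$ is therefore the rank of the corresponding rows of the matrix (\ref{pairing}). Its entry at $S$ and a matching is the coefficient of $\prod_{i\in S}z_i$ in the product of the $z_i+z_l$ over the pairs $\{i,l\}$. So the columns satisfy (d) and (e), and the rank is that of the unitriangular standard submatrix. This gives the formula. The term subtracted is at most $\binom n{\lfloor n/2\rfloor}$.

(2) By the Theorem, the quotient is generated by $\gamma_{d/3}$ if $3\mid d$, and is zero otherwise. By (\ref{pairing}), the product of $d/3$ triples separates $\gamma_{d/3}$ from $\Dec^d$.

(3) We must show that $\gamma_j$ is not semi-decomposable for $n\geq6j-1$. Identify each $E_i$ with $\F_4=\F_2(\omega)$, so that $\langle y,z\rangle=\operatorname{Tr}\sum y_i\bar z_i$. Let $L\subset\F_4^6$ be the hexacode, spanned over $\F_4$ by
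\[(1,0,0,1,\omega,\omega),\quad(0,1,0,\omega,1,\omega),\quad(0,0,1,\omega,\omega,1).\]
It is a Lagrangian. At its generic point $u=\sum e_r\otimes t_r$, the classes $(t_r)$ generate the algebra of alternating forms on $L$, and $x_i$ is the form $\operatorname{Tr}(y_i\bar z_i)$. In the Witt ring,
\[N_{Q_i}=\sum_{\ell\in E_i^*}\prod_r(1+\pf{t_r})^{\ell(e_r)}.\]
Since $\sum_{\ell\in E_i^*}\ell(y)\ell(z)\ell(z')=\operatorname{Tr}(y_iz_iz'_i)$, the class $\gamma_1$ is the form $\operatorname{Tr}\sum y_iz_iz_i'$.

Restrict these forms to the $3$-dimensional subspace of $L\otimes_{\F_2}\F_4$ on which all the conjugate coordinates $\bar y_i$ vanish. This is a ring homomorphism $\psi$ to $\bigwedge(\F_4^3)$. It kills every $x_i$, and it kills $\gamma_r$ for $r\geq2$. It does not kill $\gamma_1$, because $\sum y_iz_iz_i'$ equals $\omega^2$ on the three generators above.

By \cite[Theorem]{Baek} there is a $G_5$-torsor $\zeta$ over some field $K/F$ such that $\gamma_1(\zeta)$ is not in the ideal $\mathfrak a$ generated by its quaternion classes. By our Theorem, $\gamma_r(\zeta)=0$ for $r\geq2$. Append to $\zeta$ the generic points of $j-1$ hexacodes, over an iterated Laurent series field over $K$, and then $n-(6j-1)$ split algebras. Apply $\psi$ to each hexacode factor of the cohomology ring. The ideal of the quaternion classes is mapped into $\mathfrak a\otimes\bigwedge(\F_4^{3j-3})$, while $\gamma_j$ is mapped to $\gamma_1(\zeta)$ times a nonzero top class. So $\gamma_j$ does not lie in that ideal.
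\end{proof}

\end{document}
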